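\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\del{{\partial}}
\def\lk{{\mathrm{lk}}}
\def\eps{{\varepsilon}}

\begin{document}

\title{Alternating links and linking numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent {\bf Abstract.} We give a short, self-contained proof of Greene's theorem that a link with irreducible complement in a $\bZ/2\bZ$ homology sphere is an alternating link in $S^3$ if it bounds definite surfaces of both signs. One identity among linking numbers, followed by a dimension count, replaces every use of the Gordon-Litherland signature formula.

\medskip

\noindent {\bf MSC classes:} 57K10, 57K30


\section{Introduction.}

\begin{center}
{\em Why should two definite surfaces fit together into a sphere?}
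\end{center}

\medskip

The first homology of a compact surface in a $\bZ/2\bZ$ homology sphere supports a pairing, defined by linking numbers and due in the case of $S^3$ to Gordon and Litherland \cite{gl}. A connected surface is called positive or negative definite when this pairing is. Greene used this notion to answer Fox's question of what an alternating knot is \cite[Theorem 1.1]{greene}:

\begin{thm}[Greene]
\label{t: main}
Let $Y$ be a $\bZ/2\bZ$ homology sphere and $L \subset Y$ a link such that $Y \setminus L$ is irreducible. If $L$ is the boundary of a positive definite surface $S_+$ and of a negative definite surface $S_-$, then $Y \cong S^3$, the link $L$ is non-split, and $S_+$ and $S_-$ are isotopic rel boundary to the chessboard surfaces of an alternating diagram of $L$.
\end{thm}

Greene's proof rests on the Gordon-Litherland signature formula, which extracts a link invariant from the pairing on any spanning surface. He first extends the formula to $Y$, by way of the theorem that any two spanning surfaces for a link are related by tubes and half-twisted bands. He then applies it three times: to remove the circles of $S_+ \cap S_-$, to show that $S_+ \cup S_-$ flattens to a sphere, and to show that the resulting diagram alternates. Howie's independent characterization in $S^3$ assumes an Euler characteristic equation instead \cite{howie}, and the passage from definiteness to that equation again uses the signature formula \cite[Section 1]{ito}. The formula also underlies Kindred's account \cite[Section 2]{kindred}, and an analogue underlies Boden and Karimi's extension to thickened surfaces \cite{bk}.

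The proof given here needs no link signatures, no normal Euler numbers, and no theorem relating different spanning surfaces. It begins with a diagram with $c$ crossings on a closed surface of genus $g$ in $Y$. The first homology groups of its two chessboard surfaces have total rank $2g+c$. By completing a square, we find that the difference of their quadratic forms vanishes on a subspace cut out by at most $g+c$ linear equations. If this difference is definite, then $g=0$, and the same count shows that the diagram alternates. We apply this fact twice: with $c=0$ it removes the circles of $S_+ \cap S_-$, and then it identifies $S_+ \cup S_-$.

The geometric outline is Greene's, including the comparison of framings along $L$ and along circles of intersection, and both uses of irreducibility. The reading of arcs of intersection as crossings is due to Greene and Howie. We prove these steps in full. What is new, to our knowledge, is the identity of Lemma \ref{l: identity} and its use in place of the signature formula.

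\medskip

\noindent
{\bf Organization.}
Section \ref{s: pairing} proves the identity. Section \ref{s: definite} carries out the dimension count and removes circles of intersection. Section \ref{s: proof} builds the diagram and deduces Theorem \ref{t: main}.

\medskip

\noindent
{\bf Convention.}
Throughout, $Y$ is an oriented $\bZ/2\bZ$ homology sphere, links are non-empty, and surfaces are compact and piecewise smooth. Coefficients are rational unless we say otherwise.


\section{The pairing on a chessboard surface.}
\label{s: pairing}

Since $H_1(Y) = H_2(Y) = 0$, disjoint 1-cycles in $Y$ have a symmetric linking number in $\bQ$. For a 1-cycle $x$ in the interior of a surface $S \subset Y$, let $\tau_S x$ be the cycle obtained by pushing $x$ off $S$ in both normal directions, so that $\tau_S x$ covers $x$ twice. The {\em Gordon-Litherland pairing} on $H_1(S)$ is $(x,x') \mapsto \lk(x, \tau_S x')$. We need only its quadratic form
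\[
|x|_S = \lk(x,\tau_S x).
\]

Let $F \subset Y$ be a closed, connected surface. Since $H_2(Y;\bZ/2\bZ)=0$, it divides $Y$ into two sides $U$ and $V$. In particular it is orientable, say of genus $g$. The Mayer-Vietoris sequence gives $H_1(F) \cong H_1(U) \oplus H_1(V)$, so we may name the sides so that
\begin{equation}
\label{e: half}
b_1(U) \le g.
\end{equation}
Write $a^U$ and $a^V$ for the push-offs of a cycle $a \subset F$ to the two sides, and let $\theta(a,b) = \lk(a^U,b) = \lk(a,b^V)$ be the Seifert form on $H_1(F)$. If $a$ vanishes in $H_1(U)$, then $a^U$ bounds a chain that misses $F$, so $\theta(a,b)=0$ for all $b$.

We draw diagrams on $F$ using Menasco's crossing balls \cite{menasco}, with the following model. Let $T \subset \bR^3$ be the convex hull of the two {\em strands} $\{(s,0,1)\}$ and $\{(0,s,-1)\}$, $|s| \le 1$. The other four edges of this tetrahedron form its {\em equator}, and the cone on the equator from the origin is a disk $\Delta$ that separates the strands. The segments from $(s,0,1)$ to $(0,\pm s,-1)$ sweep out a {\em band} $R_\pm$, and their midpoints form its {\em core}. The two cores lie in $\Delta$ and cross once. Each band makes a half twist about its core relative to $\Delta$. (The map $(u,v,w) \mapsto (u,v,w-|u|+|v|)$ makes $\Delta$ horizontal and gives the segments the directions $(s,\mp s,2-2|s|)$.) The two twists have opposite handedness, since the reflection $v \mapsto -v$ preserves $\Delta$ and exchanges the bands.

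Two surfaces $W$ and $B$ with boundary $L$ are the white and black {\em chessboard surfaces of a diagram of $L$ on $F$} if there are disjoint balls $T_1,\dots,T_c \subset Y$, $c \ge 0$, such that:
\begin{itemize}
\item each $T_i$ is a copy of $T$ that meets $L$, $F$, $W$, and $B$ in the strands, $\Delta$, $R_+$, and $R_-$, respectively; and
\item outside the balls, $W \cup B$ coincides with $F$, and $W \cap B$ with $L$.
\end{itemize}
For a sphere in $S^3$ this is the usual notion.

Set $\eps_i = 1$ if the white band in $T_i$ is right-handed in $Y$, and $\eps_i = -1$ otherwise. The diagram alternates if all $\eps_i$ are equal. Indeed, viewed from a fixed side of $F$, the sign $\eps_i$ determines whether a strand that enters $T_i$ with white on its right passes over or under, and each edge of the diagram has white on its right in exactly one of its two directions.

The surface $W$ deformation retracts to $W \cap F$, the union of the white regions and white cores. Thus a class $x \in H_1(W)$ is represented by a cycle in $F$ that avoids $L$. It determines a class in $H_1(F)$, also written $x$, and, once the cores are oriented, a multiplicity $x_i$ along the white core in $T_i$. Both depend linearly on $x$. We treat $y \in H_1(B)$ in the same way.

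\begin{lem}
\label{l: identity}
The cores can be oriented so that, for all $x \in H_1(W)$ and $y \in H_1(B)$,
\[
|x|_W - |y|_B = 2\,\theta(x+y,x-y) + \sum_{i=1}^c \eps_i (x_i-y_i)^2.
\]
\end{lem}

\begin{proof}
The cycles $\tau_W x$ and $x^U + x^V$ agree outside the balls. In $T_i$, each of the two push-offs of the core from $W$ makes a half turn of sign $\eps_i$ relative to the push-offs from $F$. Hence $\tau_W x$ is homologous in the complement of $x$ to $x^U + x^V + \sum \eps_i x_i m_i$, where $m_i$ is a positively oriented meridian of that core. We have $\lk(x,m_i) = x_i$. The same reasoning applies to $B$ with the opposite signs, so
\begin{equation}
\label{e: twist}
|x|_W = 2\,\theta(x,x) + \sum \eps_i x_i^2, \qquad |y|_B = 2\,\theta(y,y) - \sum \eps_i y_i^2.
\end{equation}

Next, $\theta(y,x) - \theta(x,y) = \lk(x^V - x^U,y)$ is, up to a fixed sign, the intersection number of $x$ and $y$ in $F$. These cycles meet only at the centers of the balls, and $T_i$ contributes $\pm x_i y_i$, with a sign determined by the orientations of its cores. Orient the cores so that this sign is $\eps_i$. Then
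\[
\theta(x+y,x-y) = \theta(x,x) - \theta(y,y) + \sum \eps_i x_i y_i.
\]
Combining this equation with \eqref{e: twist} proves the Lemma.
\end{proof}

\noindent
For a sphere in $S^3$, \eqref{e: twist} is the identification of the pairing with the Goeritz form \cite[Theorem 1]{gl}. Versions for thickened surfaces appear in \cite{bdlw,bk}.


\section{Pairs of definite surfaces.}
\label{s: definite}

\begin{prop}
\label{p: sphere}
Let $W$ and $B$ be the chessboard surfaces of a diagram on a closed, connected surface $F \subset Y$. If $W$ is positive definite and $B$ is negative definite, then $F$ is a sphere and the diagram is alternating.
\end{prop}

\begin{proof}
The intersection $W \cap B$ consists of the link and one arc in each ball, so $\chi(W \cap B) = -c$. Since $R_+ \cup R_-$ and $\Delta$ are both contractible, $\chi(W \cup B) = \chi(F) = 2-2g$. As $W$ and $B$ are connected, we obtain the familiar count (cf.\ \cite{bk,ito})
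\[
b_1(W) + b_1(B) = 2 - \chi(W) - \chi(B) = 2g+c.
\]
Let $p \le c$ be the number of indices with $\eps_i = 1$. Impose on $(x,y) \in H_1(W) \oplus H_1(B)$ the conditions
\[
x + y = 0 \ \text{ in } H_1(U), \qquad x_i = y_i \ \text{ whenever } \eps_i = 1.
\]
By \eqref{e: half}, these amount to at most $g+p$ linear equations. Any solution satisfies $|x|_W - |y|_B \le 0$ by Lemma \ref{l: identity}, and so is zero by definiteness. Therefore $2g + c \le g+p$. This forces $g=0$ and $p=c$, so $F$ is a sphere and all $\eps_i$ are equal.
\end{proof}

From now on, let $L$ and $S_\pm$ be as in Theorem \ref{t: main}. Form the exterior $X$ of $L$ by replacing each point of $L$ with its circle of normal directions. We call these circles {\em meridians}; collapsing each of them to a point recovers $Y$. Near a component $K$ of $L$, take a coordinate $t \in \bR/2\pi\bZ$ along $K$ and polar coordinates $(r,\varphi)$ normal to $K$, such that the $\varphi$-circles link $K$ positively. The coordinates $(t,\varphi)$ then orient all components of $\del X$ in the same way relative to $X$.

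After an isotopy of each surface rel $L$, we may assume that near each $K$
\[
S_+ = \{\varphi = n_+ t\}, \qquad S_- = \{\varphi = n_- t + \pi\}
\]
for some integers $n_\pm$ that depend on $K$, and that $S_+$ and $S_-$ are transverse in $X$. Call this {\em standard position}. The surfaces then meet in $X$ in circles and properly embedded arcs. A parallel copy of $K$ in $S_\pm$ has linking number $\frac12 |K|_{S_\pm}$ with $K$, so
\begin{equation}
\label{e: slopes}
n_+ - n_- = \tfrac12 |K|_{S_+} - \tfrac12 |K|_{S_-} \ge 0.
\end{equation}

The next result corresponds to \cite[Lemma 3.4]{greene}. Proposition \ref{p: sphere} takes the place of the knot signature in its proof.

\begin{lem}
\label{l: circles}
The surfaces $S_+$ and $S_-$ can be isotoped rel $L$ into a standard position with no circles of intersection in $X$.
\end{lem}

\begin{proof}
Let $\gamma$ be a circle of intersection. The normal lines to $S_+$ and $S_-$ are distinct all along $\gamma$, so turning one to the other about $\gamma$ carries $\tau_{S_+} \gamma$ to $\tau_{S_-} \gamma$. Thus $|\gamma|_{S_+} = |\gamma|_{S_-}$, and definiteness shows that $\gamma$ vanishes in both of the free abelian groups $H_1(S_\pm;\bZ)$. It therefore cuts $S_\pm$ into two connected pieces: a surface $P_\pm$ with boundary $\gamma$, and a remainder that contains $L$. The remainder has boundary besides $\gamma$, so $H_2(S_\pm,P_\pm)=0$. Hence $H_1(P_\pm)$ injects into $H_1(S_\pm)$, and $P_\pm$ is definite of the same sign as $S_\pm$.

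Choose $\gamma$ so that $P_+$ is minimal under inclusion. The interior of $P_+$ then contains no circle of intersection. It meets no arc of intersection either, since the arcs avoid $\gamma$ and end on $\del X$. Thus $P_+ \cup P_-$ is a closed, connected, embedded surface, on which $\gamma$ is a diagram without crossings whose chessboard surfaces are $P_+$ and $P_-$. By Proposition \ref{p: sphere} it is a sphere, so it bounds a ball in $Y \setminus L$. The set $S_- \setminus P_-$ misses this ball, since it is connected, contains $L$, and misses the sphere. Push $P_-$ across the ball and slightly past $P_+$. This isotopy of $S_-$ removes $\gamma$, creates no new intersections, and preserves standard position. Repeat until no circles remain.
\end{proof}


\section{Proof of Greene's theorem.}
\label{s: proof}

It remains to recognize the arcs of intersection as crossings, as in \cite[Section 4]{greene} and \cite[Section 2]{howie}. We do so by checking that a box around an arc in $X$ collapses to the model tetrahedron in $Y$.

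\begin{lem}
\label{l: diagram}
If $S_+$ and $S_-$ are in standard position with no circles of intersection in $X$, then they are the chessboard surfaces of a diagram of $L$ on a closed, connected surface $F \subset Y$.
\end{lem}

\begin{proof}
At an endpoint of an arc of intersection we have $n_+ \ne n_-$, so $n_+ > n_-$ by \eqref{e: slopes}. Measure $t$ and $\varphi$ from this point, and for small $\delta > 0$ put
\[
u = \frac t\delta, \qquad v = \frac{2\varphi - (n_+ + n_-)t}{\delta(n_+ - n_-)}.
\]
In the square $|u|,|v| \le 1$ of $\del X$, the curve $\del S_\pm$ is the diagonal $v = \pm u$, and the meridians are the lines of constant $u$. Because $n_+ > n_-$, the coordinates on all of these squares induce the same orientation of $\del X$. The endpoints lie on distinct meridians, so for small $\delta$ no meridian meets two squares.

By transversality, each arc has a neighborhood $[-1,1]^2 \times [0,1]$ in $X$, with coordinates $(u,v,h)$, which meets $\del X$ in the squares at its two ends and meets $S_\pm$ in $\{v = \pm u\}$. Take these boxes to be disjoint. We may arrange that $(u,v)$ are the coordinates above on the face $h=1$, and that on the face $h=0$ they differ from those above by a symmetry of the square preserving each diagonal. Opposite faces of a box inherit opposite orientations, so this symmetry reverses orientation. It is therefore $(u,v) \mapsto \pm(v,u)$. Consequently the meridians are the lines of constant $u$ when $h=1$, and of constant $v$ when $h=0$. The map
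\[
(u,v,h) \longmapsto h\,(u,0,1) + (1-h)\,(0,v,-1)
\]
collapses these lines and is otherwise injective. It thus identifies the image of the box in $Y$ with $T$, taking $L$ to the strands and $S_\pm$ to $R_\pm$.

Outside the resulting disjoint balls, $S_+$ and $S_-$ meet only along their common boundary $L$. Their union there is therefore a surface bounded by the equators. Capping each equator with its disk $\Delta$ gives the required closed surface $F$, which is connected because $S_+ \cup S_-$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: main}]
By Lemmas \ref{l: circles} and \ref{l: diagram}, the surfaces $S_\pm$ are isotopic rel $L$ to the chessboard surfaces of a diagram of $L$ on a closed, connected surface $F \subset Y$. By Proposition \ref{p: sphere}, $F$ is a sphere and the diagram is alternating. Choose a product neighborhood $F \times [-1,1]$ that contains the crossing balls, and hence $L$, in its interior. Each of its boundary spheres bounds a ball in $Y \setminus L$, necessarily on the side away from $L$. Thus $F$ bounds a ball on both sides, and $Y \cong S^3$. Finally, $L$ is non-split because its complement is irreducible.
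\end{proof}


\end{document}
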